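\documentclass[12pt, a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\let\eps\varepsilon
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esup}{ess\,sup}

\title{Existence, uniqueness and approximation of tight solutions to $\infty$-minimal flow problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the minimization of the $L^\infty$ norm among vector fields with prescribed divergence and normal trace on a Lipschitz domain of $\R^d$. We prove that, in every dimension, this problem has exactly one tight solution, and that this solution is an absolute minimizer. We also show that it is the strong limit of the $L^p$ approximations, with or without an entropic penalization, and that its modulus is a Sobolev function when the divergence is bounded.
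\end{abstract}

\medskip

\noindent\textbf{MS Classification:} 49J45, 49Q20, 35J92, 35J94.

\section{Introduction}\label{sec-intro}

Given sources and sinks in a domain and the flux through its boundary, a minimal flow problem asks for the cheapest vector field carrying this mass. When the cost is the maximal intensity of the field, one obtains a form of the continuous max flow--min cut problem of Strang \cite{Strang}. Minimizers are then far from unique, since nothing is required of a field where its modulus is below the maximum. The classical remedy for supremal functionals is Aronsson's notion of \emph{absolute minimizer} \cite{Aronsson}, a solution which remains optimal on every subdomain. For gradients of scalar functions, limits of $p$-harmonic functions are absolute minimizers, by Bhattacharya, DiBenedetto and Manfredi \cite{BDM}, and absolute minimizers are unique, by Jensen \cite{Jensen}. These proofs use truncations and the maximum principle, and their extension to vectorial problems is a long-standing difficulty. For such problems, Sheffield and Smart \cite{SS} proposed the stronger notion of \emph{tight} solution. They proved that on a finite graph the tight Lipschitz extension exists, is unique and is the limit of the $L^p$ approximations, and they left the corresponding questions open in the continuum.

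\smallskip

In a simply connected planar domain, a divergence-free field is a rotated gradient and the scalar theory applies. Koch, Zhang and Zhou \cite{KZZ} even obtained strong convergence of the approximations and Sobolev regularity of the modulus of the limit. There is no such reduction when $d\ge3$; for $d=3$, one is minimizing $\|\mathrm{curl}\,A\|_{L^\infty}$ over vector potentials $A$. The $\Gamma$-convergence of the $L^p$ norms under a divergence constraint is known, see Bocea and Nesi \cite{BN} and Ansini and Prinari \cite{AP}. Weak limits along subsequences also appear in the study of the $q$-Laplacian as $q\to1$, see \cite{MRST}. The closest work is that of Backus \cite{Backus} who, following Daskalopoulos and Uhlenbeck \cite{DU}, studies these limits as closed $(d-1)$-forms on Riemannian manifolds, relates them to calibrations, and discusses absolute minimality for smooth solutions of the limiting system. To our knowledge, for $d\ge3$ it has remained open whether an absolute minimizer exists and whether the approximations converge.

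\smallskip

We answer both questions positively, and we prove that there is exactly one tight solution (Theorem \ref{th:main}). Our starting point is the work of Brizzi, Carlier and De Pascale \cite{BCD} on optimal transport with a supremal cost. They penalize the $p$-th power of the cost by an entropy with weight $\eps_p$, and pass to the limit in the \emph{optimality condition} at finite $p$, using an estimate of Bernton, Ghosal and Nutz \cite{BGN}. When $s<t$, the quantity $s^p$ is negligible with respect to $t^p$, and so is $\eps_p$ if $\eps_p^{1/p}\to0$. Only the order of the values of the cost survives, and this selects the $\infty$-cyclically monotone plans of \cite{CDJ} (see also \cite{DP} for a recent notion of potential in this context).

\smallskip

We carry this mechanism over to flows. The optimality condition now involves a scalar potential. We subtract its median on a small ball and take the signed $p$-th root. The limit is a function whose level sets are cuts saturated by the flow, and the main new step is a comparison between two such functions which may change sign. Several tools come from elsewhere. For positive potentials, the $p$-th root is essentially the substitution by which Moser \cite{Moser07} obtained the weak inverse mean curvature flow of Huisken and Ilmanen \cite{HI}; he connected this flow with planar $\infty$-harmonic functions in \cite{Moser22}. The comparison uses Kru\v{z}kov's doubling of variables \cite{Kruzkov}, which was applied to similar degenerate operators, for nonnegative solutions, in \cite{ACM,GMP}.

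\smallskip

Section \ref{sec-prelim} contains the setting and the main statement. In Section \ref{sec-select} we show that the approximation selects a class of fields that we call saturated. Section \ref{sec-unique} is devoted to their uniqueness, and Section \ref{sec-tight} identifies them with tight fields. We conclude in Section \ref{sec-est} with a Sobolev estimate in the spirit of \cite{KZZ}.

\section{Assumptions and notations}\label{sec-prelim}

Throughout, $\Omega\subset\R^d$ is bounded, open and connected, with Lipschitz boundary. We write $|A|$ for the Lebesgue measure of a set $A$, $\rho_\delta$ for a standard mollifier, and $q$ for the exponent conjugate to $p$. The data are given by a field
\[F_0\in L^\infty(\Omega,\R^d)\quad\text{such that}\quad f:=\dive F_0\in L^1(\Omega).\]
For $1\le p\le\infty$, the fields with the same divergence and normal trace as $F_0$ form the affine space
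\[\A_p:=\Big\{F\in L^p(\Omega,\R^d)\ :\ \int_\Omega (F-F_0)\cdot\nabla u=0\ \text{ for all } u\in C^\infty(\overline\Omega)\Big\}.\]
We set $\A:=\A_\infty$ and study the problem
\begin{equation}\label{mainpbm}\tag{$\infty$-MF}
\inf_{F\in\A}\|F\|_{L^\infty(\Omega)}.
\end{equation}

\begin{defi}\label{def:tight}
A field $F\in\A$ is an absolute minimizer if $\|F\|_{L^\infty(V)}\le\|G\|_{L^\infty(V)}$ for every measurable $V\subset\Omega$ and every $G\in\A$ which equals $F$ a.e. outside $V$. It is tight if, for every $t>0$ and every $G\in\A$,
\[|G|\le\max(|F|,t)\ \text{ a.e.}\quad\Longrightarrow\quad G=F\ \text{ a.e. on }\{|F|>t\}.\]
\end{defi}

A tight field is an absolute minimizer, as one sees by taking any $t>\|G\|_{L^\infty(V)}$. In particular it solves \eqref{mainpbm}. Replacing $G$ by $(F+G)/2$, one also checks that $F$ is tight exactly when no $G\in\A$ satisfies
\[\esup_{\{|G|<|F|\}}|F|>\esup_{\{|G|>|F|\}}|G|,\]
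where the supremum over a null set is $0$. This is the form of the definition in \cite{SS}.

By analogy with \cite{BCD}, for $2\le p<\infty$ and $\eps\ge0$ we define on $\A_p$
\[J_{p,\eps}(F):=\Big(\int_\Omega|F|^p+\eps\int_\Omega\eta(|F|)\Big)^{\frac1p},\qquad \eta(s):=(1+s)\log(1+s)-s.\]
Its $p$-th power is coercive and strictly convex, so it has a unique minimizer $F_{p,\eps}$. The value $\eps=0$ is allowed. Our main result is the following.

\begin{thm}\label{th:main}
Under the assumptions of this section:
\begin{enumerate}
\item there is exactly one tight field $F_\infty\in\A$; in particular, \eqref{mainpbm} has an absolute minimizer;
\item if $\eps_p^{1/p}\to0$, then $F_{p,\eps_p}\to F_\infty$ as $p\to\infty$, strongly in $L^k(\Omega,\R^d)$ for every $k<\infty$.
\end{enumerate}
\end{thm}

We shall use two standard facts. First, for $1<p<\infty$, the gradients of $W^{1,q}(\Omega)$ form a closed subspace of $L^q$ in which smooth gradients are dense. Hence a field of $L^q$ which annihilates $\A_p-F_0$ is such a gradient. In particular, there is $\phi_{p,\eps}\in W^{1,q}(\Omega)$ with
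\begin{equation}\label{EL}
\nabla\phi_{p,\eps}=\Big(p|F_{p,\eps}|^{p-1}+\eps\log(1+|F_{p,\eps}|)\Big)\frac{F_{p,\eps}}{|F_{p,\eps}|},
\end{equation}
the right-hand side being $0$ where $F_{p,\eps}=0$.

Second, if $G\in L^\infty$, $\dive G\in L^1$ and $u\in BV_\loc\cap L^\infty$, the pairing of Anzellotti \cite{Anz} is the distribution $(G,Du):=\dive(uG)-u\dive G$. For $\zeta\in C_c^\infty(\Omega)$ one has
\begin{equation}\label{pairing}
\int\zeta\,d(G,Du)=-\int u\dive(\zeta G)=\lim_{\delta\to0}\int\zeta\,(G*\rho_\delta)\cdot dDu,
\end{equation}
so that $(G,Du)$ is a measure and $|(G,Du)|\le\|G\|_\infty|Du|$. Moreover,
\begin{equation}\label{green}
(W,Du)(\Omega)=0\quad\text{for all } W\in\A-F_0 \text{ and } u\in BV(\Omega)\cap L^\infty(\Omega).
\end{equation}
For $u\in W^{1,1}(\Omega)$ this follows from the definition of $\A$, and the general case follows by strict approximation. We refer to \cite{AFP} for functions of bounded variation.

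\section{Selection of saturated fields}\label{sec-select}

In this section, $F$ denotes a bounded field with $\dive F=f$, and no boundary condition is needed until Theorem \ref{th:select}. For $t>0$, we call \emph{$t$-cut} of $F$ a set $E$ of locally finite perimeter in $\Omega$ such that $t|D\one_E|\le(F,D\one_E)$, that is
\begin{equation}\label{cut}
t\int\zeta\,d|D\one_E|\le-\int_E\dive(\zeta F)\quad\text{for all } 0\le\zeta\in C_c^\infty(\Omega).
\end{equation}
Thus the flow enters $E$ with normal intensity at least $t$. Three properties are immediate.
\begin{itemize}
\item[(C1)] If $E_n$ is a $t_n$-cut, $\one_{E_n}\to\one_E$ in $L^1$ and $t_n\to t>0$, then $E$ is a $t$-cut, by lower semicontinuity of the perimeter.
\item[(C2)] Every $t$-cut satisfies $t|D\one_E|(\Omega)\le\|f\|_1+C_\Omega\|F\|_\infty$. Indeed, $\Omega$ being Lipschitz, one can let $\zeta$ tend to $1$ in \eqref{cut} with $0\le\zeta\le1$ and $\int|\nabla\zeta|\le C_\Omega$.
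\item[(C3)] If $t>\|F\|_\infty$, a $t$-cut has zero perimeter in $\Omega$, so it has zero or full measure.
\end{itemize}

\begin{defi}\label{def:sat}
An ordinal potential of $F$ is a function $w\in L^\infty(\Omega)$ such that $|F|\le|w|$ a.e. and $\{w>a\}$ is an $|a|$-cut of $F$ for every $a\ne0$. It is centered on a ball $B\subset\Omega$ if each of the sets $\{w>0\}$ and $\{w<0\}$ occupies at most half of $B$. The field $F$ is saturated if, for every ball $B\subset\Omega$, it has an ordinal potential centered on $B$.
\end{defi}

By (C3), a centered ordinal potential satisfies $|w|\le\|F\|_\infty$. As an example, take $F(x)=x/|x|^d$ in a spherical shell. For any $r_0$, the function equal to $-|x|^{1-d}$ for $|x|<r_0$ and to $r_0^{1-d}$ for $|x|>r_0$ is an ordinal potential, and $r_0$ can be chosen so as to center it on a given ball. The next lemma shows that centered potentials determine the field.

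\begin{lem}\label{lem:blowup}
Let $x_0$ be a Lebesgue point of $F$ and $f$, and let $\xi:=F(x_0)$. For small $r>0$, let $w^r$ be an ordinal potential of $F$ centered on $B_r(x_0)$. Then, as $r\to0$,
\[w^r(x_0+rz)\to|\xi|\sgn(\xi\cdot z)\quad\text{in } L^1_\loc(\R^d).\]
\end{lem}

\begin{proof}
The fields $F_r(z):=F(x_0+rz)$ are uniformly bounded, and $F_r\to\xi$, $\dive F_r\to0$ in $L^1_\loc(\R^d)$. The functions $v_r(z):=w^r(x_0+rz)$ are uniformly bounded ordinal potentials of $F_r$. By \eqref{cut}, for each $a\ne0$ the sets $\{v_r>a\}$ have locally bounded perimeter, uniformly in $r$. Any sequence $r\to0$ therefore has a subsequence along which $\one_{\{v_r>a\}}$ converges a.e. for every rational $a\neq0$. Then $v_r$ converges a.e. to some $v$.

The limit $v$ is centered on $B_1$ and satisfies $|v|\ge|\xi|$. Passing to the limit in \eqref{cut}, we get, for all but countably many $a$,
\begin{equation}\label{limcut}
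|a|\,|D\one_{\{v>a\}}|\le\xi\cdot D\one_{\{v>a\}}\quad\text{in }\R^d.
\end{equation}
If $|a|>|\xi|$, the set $\{v>a\}$ is thus null or of full measure. Since $v$ is centered, it follows that $|v|=|\xi|$ a.e. This settles the case $\xi=0$.

If $\xi\ne0$, the set $E:=\{v=|\xi|\}$ occupies exactly half of $B_1$. Letting $a\uparrow|\xi|$ in \eqref{limcut} gives $D\one_E=\frac{\xi}{|\xi|}|D\one_E|$. So $\one_E$ is a nondecreasing function of $\xi\cdot z$, and $E=\{\xi\cdot z>0\}$. The limit does not depend on the subsequence, which ends the proof.
\end{proof}

We now come to the selection mechanism. We state it for a general scale $\Gamma_n$ in place of $t\mapsto t^p$, because it will be used again in Section \ref{sec-tight}.

\begin{prop}\label{prop:select}
Let $G_n\in L^{p_n}(\Omega,\R^d)$ and $\phi_n\in W^{1,q_n}(\Omega)$, where $1<p_n<\infty$, and let $\Gamma_n$ be increasing homeomorphisms of $[0,\infty)$. Assume that $\dive G_n=f$, and that $G_n$ is bounded in $L^3$ and converges weakly to $F\in L^\infty$. Assume also that, for all $0<s<t$,
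\begin{gather}
\Gamma_n(s)=o(\Gamma_n(t)),\label{H1}\\
\int_\Omega\big(s|\nabla\phi_n|-G_n\cdot\nabla\phi_n\big)_+=o(\Gamma_n(t)),\label{H2}\\
\big|\{|G_n|>t,\ |\nabla\phi_n|<\Gamma_n(s)\}\big|\to0.\label{H3}
\end{gather}
Then $F$ is saturated and $G_n\to F$ strongly in $L^2$.
\end{prop}

\begin{proof}
It is enough to argue along a subsequence, so we may assume that $|G_n|^2$ converges weakly in $L^{3/2}$ to some $\Lambda\ge|F|^2$. Fix a ball $B\subset\Omega$. Subtracting a constant, assume that $0$ is a median of $\phi_n$ on $B$, and set
\[w_n:=\sgn(\phi_n)\,\Gamma_n^{-1}(|\phi_n|).\]

\emph{Step 1: a local estimate.} Fix $0<s<t$. Let $u_n=T_n(\phi_n)$, where $T_n$ is Lipschitz, $|T_n|\le1$ and $0\le T_n'\le1/\Gamma_n(t)$. By \eqref{H2}, for $0\le\zeta\in C_c^\infty(\Omega)$,
\begin{equation}\label{cacc}
s\int\zeta|\nabla u_n|\le\int\zeta\,G_n\cdot\nabla u_n+o(1)=-\int u_n\,(\zeta f+G_n\cdot\nabla\zeta)+o(1).
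\end{equation}
In particular, $u_n$ is bounded in $BV_\loc(\Omega)$.

\smallskip

\emph{Step 2: the limit of $w_n$.} For $t>0$, consider
\[u_n^{t}:=\min\Big\{1,\Big(\frac{\phi_n}{\Gamma_n(t)}-1\Big)_+\Big\},\qquad u_n^{-t}:=1-\min\Big\{1,\Big(\frac{-\phi_n}{\Gamma_n(t)}-1\Big)_+\Big\}.\]
By \eqref{H1}, if $t'>t$ and $n$ is large,
\[\one_{\{w_n\ge t'\}}\le u_n^t\le\one_{\{w_n>t\}},\qquad\one_{\{w_n\ge-t\}}\le u_n^{-t}\le\one_{\{w_n>-t'\}}.\]
By Step 1, along a further subsequence, $u_n^a$ converges a.e. for every rational $a\ne0$. These inequalities then force $w_n$ to converge a.e. to some $w$ with values in $[-\infty,\infty]$. They also show that $u_n^a\to\one_{\{w>a\}}$ a.e. whenever $a\neq0$ and $|\{w=a\}|=0$.

For such $a$, we pass to the limit in \eqref{cacc} with $t=|a|$ and then let $s\uparrow t$. This shows that $\{w>a\}$ is an $|a|$-cut of $F$. By (C1), the same holds for every $a\ne0$. By Fatou's lemma $w$ is centered on $B$, and so $|w|\le\|F\|_\infty$ by (C3).

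\smallskip

\emph{Step 3: $\Lambda\le w^2$.} Let $0<t<t'<t''$ and let $K\subset\Omega$ be compact. Taking for $u_n$ the truncation of $\phi_n/\Gamma_n(t)$ at $\pm1$ in \eqref{cacc}, we get
\[\int_{K\cap\{|w_n|<t\}}|\nabla\phi_n|\le C\,\Gamma_n(t),\]
with $C$ independent of $n$. By \eqref{H1}, the measure of $K\cap\{|w_n|<t,\ |\nabla\phi_n|\ge\Gamma_n(t')\}$ tends to $0$. Together with \eqref{H3}, and since $K$ is arbitrary, this gives
\[\big|\{|w_n|<t,\ |G_n|>t''\}\big|\to0.\]
Recall that $w_n\to w$ a.e. and that $w$ is bounded. Applying the last limit to the points of a fine finite grid, we find that $(|G_n|-|w|)_+\to0$ in measure. As $|G_n|^2$ is uniformly integrable, we obtain $|F|^2\le\Lambda\le w^2$. Hence $w$ is an ordinal potential centered on $B$, and $F$ is saturated.

\smallskip

\emph{Step 4: strong convergence.} Let $x_0$ be a Lebesgue point of $F$, $f$ and $\Lambda$, and let $w^r$ be the potential just constructed for $B=B_r(x_0)$. Averaging $\Lambda\le(w^r)^2$ over $B_r(x_0)$ and using Lemma \ref{lem:blowup}, we get $\Lambda(x_0)\le|F(x_0)|^2$. Thus $\|G_n\|_2\to\|F\|_2$, and the convergence is strong.
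\end{proof}

\begin{thm}\label{th:select}
Assume that $\eps_p^{1/p}\to0$. For every $k<\infty$, the fields $F_{p,\eps_p}$ are bounded in $L^k$ for large $p$. If they converge weakly to $F$ along a sequence $p\to\infty$, then $F$ belongs to $\A$, it is saturated, and the convergence is strong in every $L^k$.
\end{thm}

\begin{proof}
Write $F_p$ and $\phi_p$ for $F_{p,\eps_p}$ and $\phi_{p,\eps_p}$. We have
\[\limsup_p\|F_p\|_p\le\limsup_pJ_{p,\eps_p}(F_0)\le\|F_0\|_\infty.\]
By H\"older's inequality, this gives the bounds in $L^k$, and $\|F\|_k\le|\Omega|^{1/k}\|F_0\|_\infty$ for every $k$. So $F\in\A$.

We apply Proposition \ref{prop:select} with $\Gamma_p(t)=t^p$, for which \eqref{H1} is clear. Let $0<s<t$. By \eqref{EL},
\[\big(s|\nabla\phi_p|-F_p\cdot\nabla\phi_p\big)_+=(s-|F_p|)_+|\nabla\phi_p|\le ps^p+\eps_p\,s\log(1+s)=o(t^p),\]
which is \eqref{H2}. On $\{|F_p|>t\}$ we have $|\nabla\phi_p|\ge pt^{p-1}>s^p$ for large $p$, which is \eqref{H3}. Strong convergence in $L^k$ follows from that in $L^2$ by interpolation.
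\end{proof}

\section{Uniqueness of the saturated field}\label{sec-unique}

We want to compare the ordinal potentials $w,w'$ of two fields $F,F'\in\A$. On a level set of $w$ where $|w|\ge|w'|$, the field $F$ is normal and at least as intense as $F'$, so the flux of $F'-F$ has a sign. The same holds with the roles exchanged. These signs fit together except near $\{w=w'\}$, where we use a logarithmic cut-off.

\begin{lem}\label{lem:comp}
Let $F,F'\in\A$ have ordinal potentials $w,w'$, and set $W:=F'-F$. Let $\tau>0$ and let $\chi:\R\to[0,1]$ be smooth, nondecreasing and zero on $(-\infty,2\tau]$. Then
\[\dive\Big(\chi\big(\max(|w|,|w'|)\big)\,\one_{\{w'>w\}}\,W\Big)=0\quad\text{in }\Omega.\]
\end{lem}

\begin{proof}
\emph{Step 1: the test function.} For $\kappa>0$, set $h(s):=0$ if $s\le0$ and
\[h(s):=\min\big\{1,\big(1+\kappa\log(s/\tau)\big)_+\big\}\quad\text{if } s>0.\]
This function is Lipschitz and nondecreasing, with $sh'(s)\le\kappa$, and $h'=0$ outside $(0,\tau]$. Define
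\[\Theta(a,b):=\chi\big(\max(b,-a)\big)\,h(b-a).\]
It is locally Lipschitz, nonincreasing in $a$ and nondecreasing in $b$. For every $b$ and a.e. $a$,
\[|\partial_a\Theta|=\chi'(-a)\,\one_{\{-a>b\}}\,h(b-a)+\chi\big(\max(b,-a)\big)\,h'(b-a).\]
The first term vanishes unless $|a|\ge2\tau$ and $|b|<|a|$. The second vanishes unless $0<b-a\le\tau$ and $|a|\ge\tau$, and $(|b|-|a|)h'(b-a)\le(b-a)h'(b-a)\le\kappa$. Using also the symmetry $\Theta(a,b)=\Theta(-b,-a)$, we obtain
\begin{equation}\label{theta}
|\partial_a\Theta|\,(|a|-|b|)\ge-\kappa\one_{\{|a|\ge\tau\}},\qquad
\partial_b\Theta\,(|b|-|a|)\ge-\kappa\one_{\{|b|\ge\tau\}},
\end{equation}
and moreover $\partial_a\Theta=0$ for $|a|<\tau$ and $\partial_b\Theta=0$ for $|b|<\tau$.

By (C2) and the boundedness of $w$ and $w'$, the number
\[m:=\int_{\{|a|\ge\tau\}}\Big(|D\one_{\{w>a\}}|(\Omega)+|D\one_{\{w'>a\}}|(\Omega)\Big)\,da\]
is finite. By the coarea formula, $\sgn(w)(|w|-\tau)_+$ and $\sgn(w')(|w'|-\tau)_+$ belong to $BV(\Omega)$. Since $\Theta(w,w')$ is a Lipschitz function of these two functions, it belongs to $BV(\Omega)$ as well. As $\dive W=0$, \eqref{green} shows that
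\[\nu_\kappa:=\dive\big(\Theta(w,w')W\big)\]
is a finite measure with $\nu_\kappa(\Omega)=0$.

\smallskip

\emph{Step 2: doubling of variables.} Let $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$. For small $\delta$, set
\[\psi(x,y):=\zeta(x)\rho_\delta(x-y),\qquad Z(x,y):=\psi(x,y)\big(F'(y)-F(x)\big),\]
so that $\psi$ has compact support in $\Omega\times\Omega$.

Fix $y$ such that $b:=w'(y)$ satisfies $|F'(y)|\le|b|$. For $a\ne0$, the set $E_a:=\{w>a\}$ is an $|a|$-cut of $F$, and $F'(y)$ is a constant vector, so that
\[\int_{E_a}\dive_xZ\,dx\ge(|a|-|b|)\int\psi(x,y)\,d|D\one_{E_a}|(x).\]
With $M>\|w\|_\infty$, we have
\[\Theta(w(x),b)=\Theta(-M,b)-\int_{-M}^M|\partial_a\Theta(a,b)|\,\one_{E_a}(x)\,da.\]
Since $\int\dive_xZ\,dx=0$, \eqref{theta} yields
\[-\int\Theta(w(x),w'(y))\dive_xZ\,dx\ge-\kappa\int_{\{|a|\ge\tau\}}\int\psi(x,y)\,d|D\one_{E_a}|(x)\,da.\]

Similarly, fix $x$ such that $a:=w(x)$ satisfies $|F(x)|\le|a|$. For $b\ne0$ and $E'_b:=\{w'>b\}$,
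\[-\int_{E'_b}\dive_yZ\,dy\ge(|b|-|a|)\int\psi(x,y)\,d|D\one_{E'_b}|(y).\]
Integrating against $\partial_b\Theta(a,b)\,db$ gives
\[-\int\Theta(w(x),w'(y))\dive_yZ\,dy\ge-\kappa\int_{\{|b|\ge\tau\}}\int\psi(x,y)\,d|D\one_{E'_b}|(y)\,db.\]

We integrate both estimates in the remaining variable and add them. Observing that
\[\dive_xZ+\dive_yZ=\rho_\delta(x-y)\Big[\nabla\zeta(x)\cdot\big(F'(y)-F(x)\big)+\zeta(x)\big(f(y)-f(x)\big)\Big]\]
and letting $\delta\to0$, we find, by continuity of translations in $L^1$,
\[\int\zeta\,d\nu_\kappa=-\int\Theta(w,w')\,W\cdot\nabla\zeta\ge-\kappa m.\]

\emph{Step 3: conclusion.} The negative part of $\nu_\kappa$ thus has mass at most $\kappa m$. Since $\nu_\kappa(\Omega)=0$, we get $|\nu_\kappa|(\Omega)\le2\kappa m$, where $m$ does not depend on $\kappa$. As $\kappa\to0$, $h$ converges pointwise to $\one_{(0,\infty)}$. Since $\max(b,-a)=\max(|a|,|b|)$ when $b>a$, the claim follows by dominated convergence.
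\end{proof}

\begin{thm}\label{th:unique}
There is at most one saturated field in $\A$.
\end{thm}

\begin{proof}
Suppose that $F,F'\in\A$ are saturated and distinct. There is a Lebesgue point $x_0$ of $F$, $F'$ and $f$ at which $\xi:=F(x_0)$ and $\xi':=F'(x_0)$ differ. Set $e:=\xi'-\xi$ and $\lambda:=\max(|\xi|,|\xi'|)>0$. Choose $\chi$ as in Lemma \ref{lem:comp}, with $\tau=\lambda/8$ and $\chi=1$ on $[\lambda/2,\infty)$.

Let $w^r$ and $w'^r$ be ordinal potentials of $F$ and $F'$ centered on $B_r(x_0)$, and define
\[\theta_r(z):=\Big(\chi\big(\max(|w^r|,|w'^r|)\big)\one_{\{w'^r>w^r\}}\Big)(x_0+rz).\]
Along a sequence $r\to0$, $\theta_r$ converges weakly star, on every ball, to some $\theta\in L^\infty(\R^d)$. Since $(F'-F)(x_0+r\,\cdot)\to e$ in $L^1_\loc$, Lemma \ref{lem:comp} gives $e\cdot\nabla\theta=0$ in $\R^d$. By Lemma \ref{lem:blowup}, $\theta=1$ a.e. on $\{g>0\}$ and $\theta=0$ a.e. on $\{g<0\}$, where
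\[g(z):=|\xi'|\sgn(\xi'\cdot z)-|\xi|\sgn(\xi\cdot z).\]

We claim that $g>0$ near $z=e$. If $|\xi'|>|\xi|$, this holds because $\xi'\cdot e>0$. If $|\xi|>|\xi'|$, it holds because $\xi\cdot e<0$. If $|\xi|=|\xi'|$, both inequalities are true and $g=2\lambda$ near $e$. As $g$ is odd, we conclude that $\theta=1$ near $e$ and $\theta=0$ near $-e$. This contradicts the invariance of $\theta$ under translation by $2e$.
\end{proof}

\section{Saturated fields and tight fields}\label{sec-tight}

It remains to show that saturation, which is an optimality condition, is equivalent to tightness. We start with sufficiency.

\begin{prop}\label{prop:sat-tight}
Every saturated field $F\in\A$ is tight.
\end{prop}

\begin{proof}
Let $t>0$ and let $G\in\A$ satisfy $|G|\le\max(|F|,t)$. Let $w$ be an ordinal potential of $F$ and $E:=\{w>t\}$. We first prove that
\begin{equation}\label{nocross}
\dive\big(\one_E(G-F)\big)=0\quad\text{in }\Omega.
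\end{equation}
Write $(F,D\one_E)=\vartheta\,|D\one_E|$, where $\vartheta\ge t$. Fix a rational $\sigma>t$ and consider the $\sigma$-cuts
\[E_+:=\{w>\sigma\}\subset E\subset E_-:=\{w>-\sigma\}.\]
We use the theorems of De Giorgi and Federer \cite[Theorems 3.59 and 3.61]{AFP}. The perimeter measure of a set is $\mathcal H^{d-1}$ restricted to its reduced boundary $\partial^*$, where the set has density $1/2$. At $\mathcal H^{d-1}$-a.e. other point, the set has density $0$ or $1$.

On $N:=\partial^*E\cap\partial^*E_+$, the set $E\setminus E_+$ has density $0$, so $|D\one_{E\setminus E_+}|(N)=0$. By linearity of the pairing, $(F,D\one_E)$ and $(F,D\one_{E_+})$ agree on $N$. Therefore $\vartheta\ge\sigma$ a.e. on $N$. The same argument applies on $\partial^*E\cap\partial^*E_-$.

Consequently, at $|D\one_E|$-a.e. point $x$ with $\vartheta(x)<\sigma$, the set $E_+$ has density $0$ and $E_-$ has density $1$. The set $\{|G|>\sigma\}$ is contained in $\{|w|>\sigma\}$ up to a null set, so it has density $0$ at $x$. Hence $\limsup_{\delta\to0}|G*\rho_\delta|(x)\le\sigma$. As $\sigma$ is arbitrary,
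\[\limsup_{\delta\to0}|G*\rho_\delta|\le\vartheta\qquad|D\one_E|\text{-a.e.}\]
By \eqref{pairing} and Fatou's lemma, $(G-F,D\one_E)\le0$. This measure has total mass zero, by (C2) and \eqref{green}, so it vanishes. This proves \eqref{nocross}.

Now let $x_0$ be a Lebesgue point of $F$, $G$ and $f$ such that $\xi:=F(x_0)$ satisfies $|\xi|>t$. We apply \eqref{nocross} to potentials centered on $B_r(x_0)$ and rescale. By Lemma \ref{lem:blowup}, the rescaled sets converge to $\{\xi\cdot z>0\}$, whence $(G(x_0)-\xi)\cdot\xi=0$. Since $|G(x_0)|\le|\xi|$, we get $G(x_0)=\xi$.
\end{proof}

For the converse, we show that a tight field almost minimizes an integral functional with very fast growth, to which the selection mechanism applies.

\begin{prop}\label{prop:tight-sat}
Every tight field $F\in\A$ is saturated.
\end{prop}

\begin{proof}
\emph{Step 1: a quantitative form of tightness.} We claim that for all $t,K,\gamma>0$ there is $N>0$ such that, for every $G\in\A_1$,
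\begin{equation}\label{quant}
K\int_\Omega(|F|-t)_+\le\gamma+K\int_\Omega(|G|-t)_++N\int_\Omega\big(|G|-\max(|F|,t)\big)_+.
\end{equation}
Otherwise, for each integer $N$, some $G_N\in\A_1$ violates \eqref{quant}. Then $(|G_N|-\max(|F|,t))_+\to0$ in $L^1$. The sequence is thus uniformly integrable, and a subsequence converges weakly in $L^1$ to some $G\in\A_1$ with $|G|\le\max(|F|,t)$. By tightness, $G=F$ on $\{|F|>t\}$. By weak lower semicontinuity,
\[\liminf_N\int(|G_N|-t)_+\ge\int(|G|-t)_+\ge\int(|F|-t)_+,\]
which is a contradiction.

\smallskip

\emph{Step 2: an approximate potential.} Fix $n\ge2$ and set $t_j:=j/n$ for $1\le j\le n^2$. Starting from $K_1:=1$, let $N_j$ be given by Step 1 for $(t,K,\gamma)=(t_j,K_j,n^{-3})$, and set $K_{j+1}:=n\sum_{i\le j}(K_i+N_i)$. Let $\Gamma_n$ be an increasing homeomorphism of $[0,\infty)$ with $\Gamma_n(t_j)=K_j$. Define
\[\Psi(x,s):=\sum_{j=1}^{n^2}\Big[K_j(s-t_j)_++N_j\big(s-\max(|F(x)|,t_j)\big)_+\Big]\]
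and $I(G):=\int_\Omega\Psi(x,|G(x)|)\,dx$. The functional $I$ is convex and Lipschitz on $L^1$. Summing \eqref{quant} over $j$ gives $I\ge I(F)-1/n$ on $\A_1$.

By the Hahn--Banach theorem, there is a continuous affine minorant of $I$ on $L^1$ which is at least $I(F)-1/n$ on $\A_1$. Its linear part is a bounded field which annihilates $\A_1-F_0$, hence also $\A_2-F_0$. It is therefore the gradient of some $\phi_n\in W^{1,2}(\Omega)$, and
\begin{equation}\label{subdiff}
\int_\Omega\nabla\phi_n\cdot(G-F)\le I(G)-I(F)+\frac1n\quad\text{for all } G\in L^1(\Omega,\R^d).
\end{equation}

\emph{Step 3: conclusion.} We check the assumptions of Proposition \ref{prop:select} with $G_n=F$. Let $0<s<t$. For large $n$, there is $j$ such that $s\le t_{j-1}<t_j\le(s+t)/2$. Then
\[\Gamma_n(s)\le K_{j-1}\le K_j/n\le\Gamma_n(t)/n,\]
which gives \eqref{H1}.

Next, take in \eqref{subdiff} the field $G$ equal to $s\nabla\phi_n/|\nabla\phi_n|$ on $\{s|\nabla\phi_n|>F\cdot\nabla\phi_n\}$ and to $F$ elsewhere. Since $\Psi\ge0$ and $\Psi(x,s)\le s\sum_{i<j}(K_i+N_i)=sK_j/n$, we obtain
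\[\int_\Omega\big(s|\nabla\phi_n|-F\cdot\nabla\phi_n\big)_+\le\frac{1+s|\Omega|K_j}{n}\le\frac{1+s|\Omega|}{n}\,\Gamma_n(t),\]
which gives \eqref{H2}.

Finally, let $A:=\{|F|>t,\ |\nabla\phi_n|<\Gamma_n(s)\}$. Take $G$ equal to $t_jF/|F|$ on $A$ and to $F$ elsewhere. Then \eqref{subdiff} yields
\[K_j\int_A(|F|-t_j)\le I(F)-I(G)\le\frac1n+\frac{K_j}{n}\int_A(|F|-t_j).\]
Since $K_j\ge1$, $n\ge2$ and $|F|-t_j\ge(t-s)/2$ on $A$, we get $|A|\le4/(n(t-s))$. This is \eqref{H3}, and $F$ is saturated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:select}, $\A$ contains a saturated field $F_\infty$, and by Theorem \ref{th:unique} it contains no other. By Propositions \ref{prop:sat-tight} and \ref{prop:tight-sat}, $F_\infty$ is the only tight field of $\A$. If $\eps_p^{1/p}\to0$, Theorem \ref{th:select} shows that every sequence $p\to\infty$ has a subsequence along which $F_{p,\eps_p}$ converges strongly to $F_\infty$. So the whole family converges.
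\end{proof}

\begin{rem}
For $\eps=0$, the field $F_{p,0}$ is the flux $|\nabla\phi|^{q-2}\nabla\phi$ of the solution of the Neumann problem for the $q$-Laplacian. Theorem \ref{th:main} thus says that these fluxes converge strongly as $q\to1$, whatever the behavior of the solutions themselves. Other boundary conditions can be handled in part, since Proposition \ref{prop:select} uses none. If the fluxes $G_q$ of solutions $\phi_q\in W^{1,q}(\Omega)$ of $\dive(|\nabla\phi_q|^{q-2}\nabla\phi_q)=f$ satisfy $\limsup_{q\to1}\|G_q\|_p<\infty$, the proof of Theorem \ref{th:select} and Proposition \ref{prop:sat-tight} show that each weak cluster point is a strong one, and is tight for its own normal trace.
\end{rem}

\begin{rem}
Our uniqueness statement concerns tight fields. We do not know whether, for $d\ge3$, every absolute minimizer is tight. We have not treated closed manifolds with a prescribed cohomology class, as in \cite{Backus,DU}, where the potential is multivalued. Nor does the method apply to vector-valued Lipschitz extensions, because it relies on the potential being scalar.
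\end{rem}

\section{Some estimates on the intensity of the flow}\label{sec-est}

In this last section, we show that $F_\infty$ solves a first order system which reduces to the $\infty$-Laplace equation when $d=2$ and $f=0$. The use of a null Lagrangian follows \cite{KZZ}, where that case is treated.

\begin{prop}\label{prop:sobolev}
Assume that $f\in L^\infty(\Omega)$. Then $|F_\infty|\in W^{1,2}_\loc(\Omega)$ and, for $0\le\zeta\in C_c^\infty(\Omega)$,
\[\int\zeta\,\big|\nabla|F_\infty|\big|^2\le Q_\zeta(F_\infty),\quad\text{where}\quad Q_\zeta(F):=\int\big(\zeta f^2+2f\,F\cdot\nabla\zeta+D^2\zeta\,F\cdot F\big).\]
Moreover, $F_\infty\wedge\nabla|F_\infty|=0$ a.e. in $\Omega$.
\end{prop}

\begin{proof}
Let $p>2$ and $F:=F_{p,0}$. By \eqref{EL}, $|F|^{p-2}F=\nabla\phi$, where $\phi\in W^{1,q}(\Omega)$ is a weak solution of $\dive(|\nabla\phi|^{q-2}\nabla\phi)=f$. For such a solution with $f$ bounded, $\nabla\phi$ is locally bounded \cite{DiB} and the flux $F$ belongs to $W^{1,2}_\loc$ \cite{CM}. Hence $\nabla\phi\in W^{1,2}_\loc$, and $D^2\phi$ is symmetric.

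Set $M_{ij}:=\partial_jF_i$. At a.e. point where $F\ne0$, choose an orthonormal basis in which $F=|F|e_1$. Then $\partial_j|F|=M_{1j}$, and $(I+(p-2)e_1\otimes e_1)M$ is symmetric. This means that $M_{ij}=M_{ji}$ and $M_{j1}=(p-1)M_{1j}$ for $i,j\ge2$. Denoting by $\nabla_T$ the component of the gradient orthogonal to $F$, we get
\[\tr(M^2)=M_{11}^2+2(p-1)\sum_{j\ge2}M_{1j}^2+\sum_{i,j\ge2}M_{ij}^2\ge\big|\nabla|F|\big|^2+(2p-3)\big|\nabla_T|F|\big|^2.\]
On $\{F=0\}$, all these derivatives vanish a.e.

On the other hand, $\int\zeta\tr(M^2)=Q_\zeta(F)$. For a smooth field with divergence $f$ this follows from integrating by parts twice, and it extends to $W^{1,2}_\loc$ by density. Therefore
\[\int\zeta\,\big|\nabla|F_{p,0}|\big|^2+(2p-3)\int\zeta\,\big|\nabla_T|F_{p,0}|\big|^2\le Q_\zeta(F_{p,0}).\]
By Theorem \ref{th:main}, $F_{p,0}\to F_\infty$ strongly in $L^2$, so the right-hand side tends to $Q_\zeta(F_\infty)$. It follows that $\nabla|F_{p,0}|$ converges to $\nabla|F_\infty|$ weakly in $L^2_\loc$, which gives the estimate. Finally, $F_{p,0}\wedge\nabla|F_{p,0}|$ is $O(p^{-1/2})$ in $L^1_\loc$ and converges weakly to $F_\infty\wedge\nabla|F_\infty|$. This proves the last assertion.
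\end{proof}

\end{document}
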